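\documentclass[reqno]{amsart}
\usepackage{amssymb, amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\McNn}{\mathscr M_n}
\newcommand{\Zed}{\mathbb Z}
\newcommand{\cube}{[0,1]^n}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\maxspec}{MaxSpec}

\title[Neighborhood retracts and projective unital $\ell$-groups]
{Neighborhood retracts and projective lattice-ordered abelian groups with order unit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A {\it $\Zed$-retract} of the cube $\cube$ is the range of a piecewise
linear retraction with integer coefficients. These polyhedra represent the
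finitely generated projective lattice-ordered abelian groups with order
unit. Cabrer and Mundici showed that a $\Zed$-retract is contractible,
contains a vertex of the cube and has a strongly regular triangulation,
and they proved the converse for collapsible polyhedra. Building on their
theorem, Cabrer later proved the converse in general. We give a short
direct proof of the full result. Strong regularity turns out to say exactly
that the polyhedron is a $\Zed$-retract of one of its neighborhoods.
A continuous retraction of the cube can then be rounded to an integer
piecewise linear map into that neighborhood. No use is made of collapses,
of simplicial approximation, or of the weak Oda conjecture.
\end{abstract}

\maketitle

\section{Introduction: projectivity and retractions of cubes}

A {\it unital $\ell$-group} $(G,u)$ is a lattice-ordered abelian group $G$
with an element $u\geq 0$ such that each $g\in G$ lies below some multiple
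of $u$. Homomorphisms are required to preserve $u$, as well as the group and
lattice operations. These structures are categorically equivalent to
MV-algebras, and the countable ones classify a class of AF $C^*$-algebras,
\cite{mun86}. One calls $(G,u)$ {\it projective} if every homomorphism from
$(G,u)$ into a quotient of a unital $\ell$-group $(A,a)$ lifts to $(A,a)$.

When no unit is specified, the finitely generated projective objects are
just the finitely presented ones, by the work of Baker \cite{bak} and Beynon
\cite{bey}. In the presence of a unit the answer is geometric.

A {\it polyhedron} is a finite union of closed simplexes in $\cube$. It is
{\it rational} if these can be chosen with rational vertices. A
{\it $\Zed$-map} on a rational polyhedron $Q$ is a continuous map
$Q\to\mathbb R^m$ which agrees at each point with one of finitely many
affine maps with integer coefficients, its {\it pieces}. Composites of
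$\Zed$-maps are $\Zed$-maps. A subset $P\subseteq Q$ is a
{\it $\Zed$-retract} of $Q$ if there is a $\Zed$-map $Q\to P$ fixing $P$
pointwise; such a map is a {\it $\Zed$-retraction}. The $\Zed$-maps
$\cube\to\mathbb R$ form a unital $\ell$-group $\McNn$ with unit $1$, and
their restrictions to $P$ form the unital $\ell$-group $\McNn\restrict P$.
The following known facts will be needed only in
Section~\ref{section:groups}.

\begin{proposition}\label{proposition:known}
{\rm (\cite[4.16]{mun86}, \cite[Propositions 4 and 5]{mun08})}
Let $(G,u)$ be a unital $\ell$-group.
\begin{itemize}
\item[(a)] The coordinate functions $\xi_1,\ldots,\xi_n$ and the unit
generate $\McNn$. Whenever $0\leq g_1,\ldots,g_n\leq u$, exactly one
homomorphism $\McNn\to(G,u)$ sends each $\xi_i$ to $g_i$.
\item[(b)] $(G,u)$ is finitely presented iff $(G,u)\cong\McNn\restrict P$
for some $n$ and some rational polyhedron $P\subseteq\cube$. This is the
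case whenever $(G,u)$ is finitely generated and projective.
\end{itemize}
\end{proposition}

Cabrer and Mundici \cite{cabmun} proved that $\McNn\restrict P$ is
projective iff $P$ is a $\Zed$-retract of $\cube$, and that in this case
(i) $P$ is contractible, (ii) $P$ contains a vertex of $\cube$, and (iii)
$P$ has a strongly regular triangulation
(Definition~\ref{definition:strongly}). Their main theorem
\cite[Theorem 4.3]{cabmun} is the converse, under the assumption that $P$
has a collapsible triangulation. Its proof starts from an earlier theorem
on star-shaped polyhedra, and retracts a cone over a copy of $P$ one
elementary collapse at a time, by means of chains of Farey blow-ups. It also
invokes Beynon's theorem on rational triangulations, Whitehead's theorem on
subdivisions of collapsible complexes, and the W\l odarczyk--Morelli
solution of the weak Oda conjecture. Cabrer \cite{cab14} then showed that
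(i)--(iii) are always sufficient, thereby solving a problem posed in
\cite{mun11}. He uses relative simplicial approximation and a series of
subdivisions to factor the identity of $P$ through a collapsible polyhedron,
to which he applies the theorem of \cite{cabmun}.

In this paper the sufficiency of (i)--(iii) is proved directly, by treating
arithmetic and topology separately. Every polyhedron is a continuous retract
of a neighborhood, but this fails for $\Zed$-maps, as the singleton
$\{1/2\}$ shows. In Theorem~\ref{theorem:local} we prove that (iii) is
precisely the condition for a neighborhood $U$ of $P$ to have a
$\Zed$-retraction onto $P$. In Theorem~\ref{theorem:main}, Conditions (i)
and (ii) provide a $\Zed$-map $\cube\to U$ fixing $P$. The composite of the
two maps is the desired retraction. Both theorems are proved from scratch.
The theorem of Cabrer and Mundici is Corollary~\ref{corollary:collapsible},
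and the consequences for unital $\ell$-groups are drawn in
Section~\ref{section:groups}.

Several ingredients come from earlier work. Approximating a map and then
retracting a neighborhood is a classical device of the theory of retracts,
\cite{bor}. The idea of sending vertices of large denominator into a maximal
simplex of $P$ is taken from \cite[Lemmas 2.6 and 4.1]{cabmun}. The proof in
\cite{cab14}, like ours, makes use of a continuous retraction of the cube.
Our rounding step is an elementary relative form of the Stone--Weierstrass
theorem for unital $\ell$-groups, \cite[Theorem 7.6]{ams}. To the best of
our knowledge, the construction of Lemma~\ref{lemma:labels} and the
resulting characterization of neighborhood $\Zed$-retracts are new.

We refer to \cite{hat} for algebraic topology, and to \cite{ewa} for
complexes and their subdivisions.

\section{Regular triangulations and denominators}

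The three lemmas of this section are standard (see
\cite{ewa, mun08, mun11} and \cite{cabmun}). We include their short proofs.

Distances are taken in the maximum norm. Neighborhoods and interiors are
relative to $\cube$, except for the {\it relative interior} of a simplex,
which has its usual meaning. For a rational point $x$, let $\den(x)$ be the
least common denominator of its coordinates, and let
$\tilde x=\den(x)(x,1)\in\Zed^{n+1}$. Given an integer $q\geq 1$, we say
that $x$ is a {\it $q$-point} if $qx$ has integer coordinates, i.e., if
$\den(x)$ divides $q$. Every $\Zed$-map sends $q$-points to $q$-points.

\begin{definition}\label{definition:strongly}
A rational simplex $\conv(v_0,\ldots,v_m)$ is {\it regular} if
$\tilde v_0,\ldots,\tilde v_m$ are part of a basis of $\Zed^{n+1}$.
A triangulation is {\it regular} if it consists of regular simplexes.
Following \cite{cabmun}, it is {\it strongly regular} if, in addition, the
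denominators of the vertices of each maximal simplex have greatest common
divisor~$1$.
\end{definition}

A triangulation $\Sigma$ of $\cube$ is {\it adapted} to a set
$Q\subseteq\cube$ if $Q\cap T$ is a (possibly empty) face of $T$, for every
$T\in\Sigma$. In this case the simplexes of $\Sigma$ contained in $Q$
triangulate $Q$. Moreover, $T\subseteq Q$ as soon as $Q$ contains all
vertices of $T$, or one point of the relative interior of $T$. Every
subdivision of $\Sigma$ is again adapted to $Q$.

\begin{lemma}\label{lemma:triangulation}
Given rational polyhedra $Q_1,\ldots,Q_r\subseteq\cube$ and $\epsilon>0$,
there is a regular triangulation of $\cube$ which is adapted to every $Q_j$
and whose simplexes have diameter $<\epsilon$.
\end{lemma}

\begin{proof}
Finitely many rational hyperplanes cut $\cube$ into a complex of convex
cells of diameter $<\epsilon$ in which every $Q_j$ is a union of cells.
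A simplex $T$ of the barycentric subdivision corresponds to a chain of
cells. Those lying in $Q_j$ form an initial segment of the chain, and
$Q_j\cap T$ is the corresponding face. So this rational triangulation is
adapted to each $Q_j$, and it remains to find a regular subdivision.

For an $n$-simplex $T=\conv(v_0,\ldots,v_n)$ put
$\mu(T)=|\det(\tilde v_0,\ldots,\tilde v_n)|$. Choose $T$ in the
triangulation with $\mu(T)$ greatest. If $\mu(T)=1$ we are done. Otherwise
there is a primitive integer vector $\sum c_i\tilde v_i$ with $0\leq c_i<1$.
It equals $\tilde p$ for a rational point $p\in T$. The stellar subdivision
at $p$ replaces each $n$-simplex $S$ containing $p$ by $n$-simplexes with
$\mu$-values $c_i\mu(S)<\mu(S)$, one for each $c_i>0$. Thus it lowers either
the maximum of $\mu$ or the number of simplexes attaining it, and the
process terminates.
\end{proof}

Let $\eta$ be a $\Zed$-map on $Q$. Apply the lemma to $Q$ and to the sets
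where two pieces of $\eta$ agree. On the relative interior of a simplex
$T\subseteq Q$, any two pieces then agree everywhere or nowhere. By
continuity and connectedness, $\eta$ coincides on $T$ with a single piece.
So our $\Zed$-maps are those of \cite{cabmun}, and their ranges are finite
unions of rational simplexes.

\begin{lemma}\label{lemma:points}
Let $T=\conv(v_0,\ldots,v_m)$ be a regular simplex, $d_i=\den(v_i)$, and
$d=\gcd(d_0,\ldots,d_m)$.
\begin{itemize}
\item[(a)] A convex combination $x=\sum\lambda_iv_i$ is a $q$-point iff
$q\lambda_i\in d_i\Zed$ for all $i$.
\item[(b)] The denominator of each rational point of $T$ is a multiple of
$d$. If $d=1$, then $T$ contains a $q$-point for all large $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $q(x,1)=\sum(q\lambda_i/d_i)\tilde v_i$, (a) follows from regularity.
By (a), $T$ contains a $q$-point iff $q=\sum a_id_i$ for some integers
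$a_i\geq 0$. Every such $q$ is a multiple of $d$, and when $d=1$ all large
integers have this form.
\end{proof}

\begin{lemma}\label{lemma:extension}
Let $\Delta$ be a regular triangulation of $Q$. To each vertex $v$ of
$\Delta$ assign a $\den(v)$-point $\eta(v)\in\mathbb R^m$. Then the extension
of $\eta$ which is affine on every simplex of $\Delta$ is a $\Zed$-map.
\end{lemma}

\begin{proof}
For each $T\in\Delta$, regularity gives a group homomorphism
$L\colon\Zed^{n+1}\to\Zed^m$ with $L\tilde v=\den(v)\eta(v)$ for all vertices
$v$ of $T$. Viewing $L$ as an integer matrix, we have $\eta(x)=L(x,1)$
on $T$.
\end{proof}

\section{Strong regularity and $\Zed$-retracts of neighborhoods}

Let $P\subseteq\cube$ be a nonempty rational polyhedron, and $\Sigma$ a
regular triangulation of $\cube$ adapted to $P$. We are going to label the
points near $P$ by simplexes of $\Sigma$ lying in $P$. The labels will change
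only across walls on which denominators cause no difficulty.

Let $V$ be the set of vertices of $\Sigma$ in $P$. For $v\in V$ let
$\lambda_v\colon\cube\to[0,1]$ be the barycentric coordinate of $v$: it is
affine on each simplex of $\Sigma$, equals $1$ at $v$, and vanishes at the
other vertices. Fix a common multiple $D>|V|$ of the denominators of the
points of $V$. For each $F\subseteq V$ put
\begin{equation}\label{equation:regions}
t_F=1-\sum_{v\in F}\lambda_v,\qquad
C_F=\{x\in\cube\mid D\lambda_w(x)\leq t_F(x)
\text{ for all } w\in V\setminus F\}.
\end{equation}
Each $C_F$ is a (possibly empty) rational polyhedron, and $C_V=\cube$.
Since $t_{F\cap H}\geq\max(t_F,t_H)$, we have
$C_F\cap C_H\subseteq C_{F\cap H}$. Therefore every $x\in\cube$ has a
{\it label}
$$
F(x)=\text{the least set } F\subseteq V \text{ such that } x\in C_F.
$$

\begin{lemma}\label{lemma:labels}
Let $x\in\cube$ and $F=F(x)$.
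\begin{itemize}
\item[(a)] If $F\neq\emptyset$, then $\conv(F)$ is a simplex of $\Sigma$
contained in $P$.
\item[(b)] If $x\in P$, then $x\in\conv(F)$. In particular,
$P\cap C_\emptyset=\emptyset$.
\item[(c)] If $F\neq\emptyset$ and $x$ is a $q$-point not in the interior of
$C_F$, then $\conv(F)$ contains a $q$-point.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $S=\{v\in V\mid\lambda_v(x)>0\}$ satisfies $x\in C_S$, because
$t_S\geq 0$. So $F\subseteq S$ spans a face of the smallest simplex of
$\Sigma$ containing $x$. This face lies in $P$, since its vertices do.

(b) For $x\in P$ we have $\sum_{v\in V}\lambda_v(x)=1$, whence
$$
t_F(x)=\sum_{w\in V\setminus F}\lambda_w(x)\leq\frac{|V|}{D}\,t_F(x).
$$
Thus $t_F(x)=0$, and $x=\sum_{v\in F}\lambda_v(x)v$.

(c) One of the inequalities in (\ref{equation:regions}) must be an equality
at $x$, say $t_F(x)=D\lambda_w(x)$. For any $v_0\in F$, the point
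$$
y=\sum_{v\in F}\lambda_v(x)\,v+D\lambda_w(x)\,v_0
$$
then belongs to $\conv(F)$. By Lemma~\ref{lemma:points}(a), each vector
$q\lambda_v(x)v$ is integral, and $q\lambda_w(x)$ is an integer. Since
$Dv_0$ is integral, so is $qy$.
\end{proof}

For each integer $k\geq 1$, let $E_k$ denote the finite set of rational
points of $\cube\setminus P$ with denominator $<k$.

The point of the next theorem is Condition $(\beta)$. The equivalence of the
other three conditions is known from \cite{cabmun} (see also
\cite[\S 4]{cab12}), and comes out of the same proof.

\begin{theorem}\label{theorem:local}
For a nonempty rational polyhedron $P\subseteq\cube$ the following are
equivalent:
\begin{itemize}
\item[$(\alpha)$] $P$ has a strongly regular triangulation.
\item[$(\beta)$] $P$ is a $\Zed$-retract of a rational polyhedron $U$ which
is a neighborhood of $P$.
\item[$(\gamma)$] Each rational point $x\in P$ is a limit of rational points
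of $P$ whose denominators are coprime to $\den(x)$.
\item[$(\delta)$] All regular triangulations of $P$ are strongly regular.
\end{itemize}
\end{theorem}

\begin{proof}
$(\alpha)\Rightarrow(\beta)$. Let $\Delta$ be a strongly regular
triangulation of $P$. By Lemma~\ref{lemma:points}(b) there is $N$ such that
every maximal simplex of $\Delta$ contains a $q$-point for each $q\geq N$.
Take the above $\Sigma$ adapted to $P$ and to all simplexes of $\Delta$.
For each nonempty label $F$ we can then fix a maximal simplex
$M_F\in\Delta$ containing $\conv(F)$: by Lemma~\ref{lemma:labels}(a), any
one containing the barycenter of $\conv(F)$ will do.

The compact set $B=C_\emptyset\cup E_N$ is disjoint from $P$. Let $\nabla$ be
a regular triangulation of $\cube$, adapted to $P$ and to every $C_F$, and
so fine that none of its simplexes meets both $P$ and $B$. The union $U$ of
the simplexes of $\nabla$ that meet $P$ is a neighborhood of $P$ disjoint
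from $B$. In particular, all points of $U$ have nonempty labels.

For each vertex $x$ of $\nabla$ in $U$, with $q=\den(x)$, we choose a
$q$-point $\rho(x)$ as follows.

\smallskip
\noindent{\it Case 1: $\conv(F(x))$ contains a $q$-point.} Let $\rho(x)$ be
such a point. By Lemma~\ref{lemma:labels}(b) this case covers all vertices
$x\in P$, and for these we take $\rho(x)=x$.

\smallskip
\noindent{\it Case 2: it contains none.} Then $x\notin P$ and
$x\notin E_N$, so $q\geq N$. Let $\rho(x)$ be a $q$-point of $M_{F(x)}$.
Note that, by Lemma~\ref{lemma:labels}(c), $x$ is interior to $C_{F(x)}$.

\smallskip
Lemma~\ref{lemma:extension} extends $\rho$ to a $\Zed$-map on $U$ which is
affine on each simplex, and hence fixes $P$ pointwise. To see that
$\rho(U)\subseteq P$, let $T\subseteq U$ be a simplex of $\nabla$. Since
$\nabla$ is adapted to every $C_F$, all points of the relative interior of
$T$ have the same label $H$, and $T\subseteq C_H$. Let $x$ be a vertex of
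$T$, so that $F(x)\subseteq H$. In Case 1,
$$\rho(x)\in\conv(F(x))\subseteq\conv(H)\subseteq M_H.$$
In Case 2, $C_{F(x)}$ meets the relative interior of $T$, so $H=F(x)$ and
again $\rho(x)\in M_H$. By convexity, $\rho(T)\subseteq M_H\subseteq P$.

\smallskip
$(\beta)\Rightarrow(\gamma)$. Let $\rho\colon U\to P$ be a
$\Zed$-retraction, and let $q\to\infty$ through integers coprime to
$\den(x)$. With integer parts taken coordinatewise, the $q$-points
$\lfloor qx\rfloor/q$ tend to $x$ and eventually lie in $U$. Their
$\rho$-images are $q$-points of $P$ tending to $x$.

$(\gamma)\Rightarrow(\delta)$. Let $x$ be the barycenter of a maximal simplex
$T$ of a regular triangulation of $P$. All points of $P$ close enough to $x$
lie in $T$. So $T$ contains two points with coprime denominators, and the
integer $d$ of Lemma~\ref{lemma:points}(b) equals $1$.

$(\delta)\Rightarrow(\alpha)$, by Lemma~\ref{lemma:triangulation}.
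\end{proof}

\section{From a neighborhood to the cube}

\begin{theorem}\label{theorem:main}
{\rm (\cite{cabmun, cab14})}
A polyhedron $P\subseteq\cube$ is a $\Zed$-retract of $\cube$ iff
\begin{itemize}
\item[(i)] $P$ is contractible,
\item[(ii)] $P$ contains a vertex of $\cube$, and
\item[(iii)] $P$ has a strongly regular triangulation.
\end{itemize}
\end{theorem}

\begin{proof}
$(\Rightarrow)$ As the range of a $\Zed$-map, $P$ is rational. As a retract
of $\cube$, it is contractible. The image of the origin under a
$\Zed$-retraction is a $1$-point of $P$, which gives (ii). Condition (iii)
follows from Theorem~\ref{theorem:local}, with $U=\cube$.

\smallskip
$(\Leftarrow)$ By (iii), $P$ is rational, and Theorem~\ref{theorem:local}
gives a $\Zed$-retraction $\rho\colon U\to P$ of a neighborhood $U$. Choose
an integer $k\geq 1$ such that $U$ contains all points of $\cube$ within
distance $2/k$ of $P$. Let $z\in P$ be a vertex of the cube.

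There is a continuous map $f\colon\cube\to P$ which fixes $P$ pointwise and
sends the finite set $E_k$ to $z$. Indeed, take a triangulation of $\cube$
adapted to $P\cup E_k$, and extend $f$ over the remaining simplexes in order
of increasing dimension. The remaining vertices may be sent to $z$. After
that each step is possible because, by (i), every map of a sphere into $P$
is null-homotopic.

Let $\nabla$ be a regular triangulation of $\cube$, adapted to $P$, and so
fine that $f(T)$ has diameter $\leq 1/k$ for all $T\in\nabla$. For each
vertex $v$ of $\nabla$ put
\begin{equation}\label{equation:rounding}
g(v)=\frac{\lfloor\den(v)f(v)\rfloor}{\den(v)}\in\cube.
\end{equation}
If $v\in P\cup E_k$, then $f(v)\in\{v,z\}$ is already a $\den(v)$-point, so
$g(v)=f(v)$. For all other vertices $\den(v)\geq k$. In either case
$\|g(v)-f(v)\|\leq 1/k$.

By Lemma~\ref{lemma:extension}, $g$ extends to a $\Zed$-map
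$\cube\to\cube$ which is affine on each simplex of $\nabla$, and hence fixes
$P$ pointwise. If $x\in T\in\nabla$, then $\|g(v)-f(x)\|\leq 2/k$ for every
vertex $v$ of $T$. By convexity $\|g(x)-f(x)\|\leq 2/k$, whence $g(x)\in U$.
Thus $\rho\circ g$ is a $\Zed$-retraction of $\cube$ onto $P$.
\end{proof}

\begin{corollary}\label{corollary:collapsible}
{\rm (\cite[Theorem 4.3 and Corollary 4.4]{cabmun})}
Let the polyhedron $P\subseteq\cube$ satisfy {\rm (ii)} and {\rm (iii)}.
If $P$ has a collapsible triangulation, then it is a $\Zed$-retract of
$\cube$. If $P$ is one-dimensional, then it is a $\Zed$-retract of $\cube$
iff it is a tree.
\end{corollary}

\begin{proof}
An elementary collapse is a deformation retraction, so collapsible complexes
are contractible. A finite graph is contractible iff it is a tree.
\end{proof}

\section{Applications to projective unital $\ell$-groups}
\label{section:groups}

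The passage from polyhedra to groups is due to Cabrer and Mundici,
\cite[Theorem 3.1 and Corollary 5.1]{cabmun}. We give the usual splitting
argument, which applies to any given presentation.

\begin{corollary}\label{corollary:projective}
For a rational polyhedron $P\subseteq\cube$, the unital $\ell$-group
$\McNn\restrict P$ is projective iff $P$ satisfies Conditions
{\rm (i)--(iii)} of Theorem~\ref{theorem:main}.
\end{corollary}

\begin{proof}
It is enough to show that $\McNn\restrict P$ is projective iff $P$ is a
$\Zed$-retract of $\cube$. First, $\McNn$ is projective. For, given a
homomorphism $\phi$ from $\McNn$ to a quotient of $(A,a)$, we may lift each
$\phi(\xi_i)$ to $a_i\in A$, replace $a_i$ by $(a_i\vee 0)\wedge a$, and
apply Proposition~\ref{proposition:known}(a). Consequently,
$\McNn\restrict P$ is projective iff the restriction homomorphism
$\pi\colon\McNn\to\McNn\restrict P$ has a right inverse $\sigma$.

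If $\eta\colon\cube\to P$ is a $\Zed$-retraction, then
$\sigma(h\restrict P)=h\circ\eta$ defines a right inverse. Conversely, given
$\sigma$, the $\Zed$-map
$\eta=(\sigma\pi\xi_1,\ldots,\sigma\pi\xi_n)\colon\cube\to\cube$ fixes $P$
pointwise, because $\pi\sigma\pi=\pi$. For all $h\in\McNn$ we have
$\sigma\pi h=h\circ\eta$, since this holds for the generators. Take a
regular triangulation of $\cube$ adapted to $P$. By
Lemma~\ref{lemma:extension}, assigning $0$ to the vertices in $P$ and $1$ to
the others defines $h\in\McNn$ with $h^{-1}(0)=P$. Then
$h\circ\eta=\sigma\pi h=0$, so $\eta(\cube)\subseteq P$.
\end{proof}

Finally we restate the result without reference to a presentation. Let
$\maxspec(G)$ be the space of maximal ideals of $G$, whose closed sets are
generated by the sets $\{\mathfrak m\mid g\in\mathfrak m\}$, $g\in G$. A
maximal ideal $\mathfrak m$ is {\it discrete}, of {\it rank} $r$, if
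$(G,u)/\mathfrak m\cong(\frac1r\Zed,1)$. By Yosida's classical
representation theorem (see \cite[4.17 and 8.1]{mun86}), the map
$$
x\mapsto\mathfrak m_x=\{h\in\McNn\restrict P\mid h(x)=0\}
$$
is a homeomorphism of $P$ onto $\maxspec(\McNn\restrict P)$. Evaluation at
$x$ identifies the quotient by $\mathfrak m_x$ with
$\Zed+\Zed x_1+\cdots+\Zed x_n$. So $\mathfrak m_x$ is discrete iff $x$ is
rational, and then its rank is $\den(x)$.

\begin{theorem}\label{theorem:spectral}
A unital $\ell$-group $(G,u)$ is finitely generated projective iff it
satisfies the following conditions:
\begin{itemize}
\item[(A)] $(G,u)$ is finitely presented.
\item[(B)] Each neighborhood of a discrete $\mathfrak m\in\maxspec(G)$
contains a discrete maximal ideal whose rank is coprime to that of
$\mathfrak m$.
\item[(C)] Some maximal ideal of $G$ has rank $1$.
\item[(D)] $\maxspec(G)$ is contractible.
\end{itemize}
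\end{theorem}

\begin{proof}
By Proposition~\ref{proposition:known}(b), either side of the equivalence
allows us to write $(G,u)\cong\McNn\restrict P$ for a rational polyhedron
$P$. Under the homeomorphism $x\mapsto\mathfrak m_x$, Conditions (D) and (C)
become (i) and (ii). Condition (B) becomes Condition $(\gamma)$ of
Theorem~\ref{theorem:local}, which is equivalent to (iii). Now apply
Corollary~\ref{corollary:projective}.
\end{proof}

Under Condition (A) the space $\maxspec(G)$ is homeomorphic to a polyhedron,
so it is automatically compact, metrizable and finite-dimensional. Hence
Theorem~\ref{theorem:spectral} contains all three parts of
\cite[Theorem 5.3]{cabmun}.

\end{document}
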